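\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tur\'an density of $(r+1)$-vertex $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the Tur\'an density of every
$r$-uniform hypergraph with $r+1$ vertices. With $k\ge3$ edges it is
$\Theta(k/r)$, and it is $(1+o(1))k/r$ as $k\to\infty$, uniformly in $r$.
For three edges, the earlier bounds were $r^{-2+o(1)}$ and $1/r$. The
construction combines an unbalanced iteration with a random algebraic coloring.
We also show that the inducibility of the directed simplex in $d$-tournaments
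is $d^{-1+o(1)}$.
\end{abstract}

\section{Introduction}

A basic problem of extremal combinatorics asks how dense a hypergraph can be if
it avoids a given subhypergraph. For an $r$-uniform hypergraph, or
\emph{$r$-graph}, $H$, let $\mathrm{ex}(n,H)$ be the largest number of edges in
an $n$-vertex $r$-graph with no copy of $H$. By averaging,
$\mathrm{ex}(n,H)/\binom nr$ does not increase with $n$, so the
\emph{Tur\'an density}
\[
\pi(H)=\lim_{n\to\infty}\mathrm{ex}(n,H)\Big/\binom nr
\]
exists. The smallest nontrivial $r$-graphs have $r+1$ vertices. Up to
isomorphism there is just one with $k$ edges, denoted $H^r_k$, and to avoid it
means that any $r+1$ vertices span at most $k-1$ edges. Its Tur\'an density is
zero for $k\le2$, so the first case of interest is $H^r_3$.

Mantel's theorem says that $\pi(H^2_3)=1/2$. The $3$-graph $H^3_3$ is $K_4^-$,
for which an iterated blow-up of Frankl and F\"uredi~\cite{FF} gives the
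conjectured value $2/7$. Gunderson and Semeraro~\cite{GS} used tournaments to
prove $\pi(H^4_3)=1/4$. For general $r$, a double count going back to
de~Caen~\cite{dC} gives $\pi(H_3^r)\le1/r$, while a geometric construction
in~\cite{FF} gives $\pi(H^r_3)\ge2^{1-r}$. Almost forty years later,
Sidorenko~\cite{Sid} proved
\[
\pi(H^r_3)\ge(1.7215-o(1))\,r^{-2}
\qquad\text{and}\qquad
\pi(H^r_k)=\Omega_k\bigl(r^{-1-1/(k-2)}\bigr).
\]
The best lower bound for three edges that we know of is
$\Omega(r^{-2}\sqrt{\log r})$, due to Clemen~\cite{Cle}. At the other end of the
range of $k$, Pikhurko~\cite{Pik} showed by a recursive random construction that
$1-\pi(H^r_{r+1})=\Theta(1/r)$.

In this paper, we close the gap for three edges up to a constant factor, and do
the same for all $k$. The shape of the construction resembles one studied by Burke,
Lidick\'y, Pfender and Phillips~\cite{BLPP}. Confirming a conjecture of Bo\.zyk,
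Grzesik and Kielak, they determined the tournaments with the highest density of
a directed triangle with an added source. These split into a large low part,
which is quasi-random, and a small high part, in which the whole construction is
repeated. We also combine a very uneven split, repeated inside the high part,
with a random-like ingredient at every step. Their theorems and flag algebra
computations are not needed.

A related question was studied by Leader and Tan~\cite{LT}, who generalized
directed triangles in tournaments to directed simplices in $d$-tournaments.
They showed that the largest limiting density $c_d$ of directed simplices
satisfies $c_3=1/4$ and $c_d\le1/(d+1)$, and left its rate of decay open. The
lower bounds known to us are of order $d^{-2}$. We show that the correct
exponent is $-1$.

\section{Results}

A \emph{facet} of a set $S$ is a set $S-x$ with $x\in S$. We first recall the
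upper bound. In an $n$-vertex $r$-graph of density $p$, let $X$ count the edges
in a random $(r+1)$-set. Then $\E X=(r+1)p$, and the Cauchy--Schwarz inequality
for the degrees of $(r-1)$-sets gives $\E[X(X-1)]\ge(r+1)rp^2-o(1)$ as
$n\to\infty$. If there is no $H^r_k$, then $X(X-1)\le(k-2)X$. This proves the
following.

\begin{proposition}[see \cite{dC,Sid}]\label{upper}
For $3\le k\le r+1$, we have $\pi(H^r_k)\le(k-2)/r$.
\end{proposition}

An \emph{orientation} of a finite set is an ordering up to even permutations,
and we indicate the opposite orientation by a minus sign. A
\emph{$d$-tournament} assigns an orientation to every $d$-subset of its
vertices. A $(d+1)$-set is a \emph{directed simplex} if it can be listed as
$v_1,\dots,v_{d+1}$ so that, for each $i$, the facet missing $v_i$ has
orientation $(-1)^i(v_1,\dots,v_{i-1},v_{i+1},\dots,v_{d+1})$. For $d=2$ this is
a directed triangle. Let $c_d$ be the inducibility of the directed simplex, that
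is, the limit as $n\to\infty$ of the largest proportion of $(d+1)$-sets that are
directed simplices in an $n$-vertex $d$-tournament.

Our first result determines $c_d$ up to a logarithmic factor.

\begin{theorem}\label{simplex}
For all $d\ge2$,
\[
\frac1{2d\lceil2\log_2(d+1)\rceil}\le c_d\le\pi(H^{d+1}_3)\le\frac1{d+1}.
\]
\end{theorem}

In particular, $\pi(H^r_3)=r^{-1+o(1)}$. To remove the logarithm from the
Tur\'an problem, we color a constant proportion of all $r$-sets with $O(r)$
colors so that no three facets of an $(r+1)$-set receive the same color.

Divide the vertices into $8r$ equal cells. The color of a facet $S-x$ has two
tasks: given $S$, it should reveal the cell of $x$, and it should leave at most
two candidates for $x$ within that cell. The second task takes many colors when
the cell is crowded, but crowded cells are rare. We therefore split the occupied
cells into a large low part, whose cells contain one vertex of the set, and a
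small high part. We split the high part in the same way into cells with two
vertices and cells with more, and so on. At each step, a cell is identified only
by its position among the cells that remain. The numbers of colors used in
successive steps then decrease geometrically. This gives our main result.

\begin{theorem}\label{main}
For all $r\ge2$,
\[
\frac1{90r}\le\pi(H^r_3)\le\frac1r .
\]
More generally, there is an absolute constant $C$ such that for all
$3\le k\le r+1$,
\[
\max\left\{\frac1{90}\left\lfloor\frac{k-1}2\right\rfloor,\;
k-Ck^{4/5}\right\}\le r\,\pi(H^r_k)\le k-2 .
\]
\end{theorem}

Thus Proposition~\ref{upper} always has the right order of magnitude. It is
asymptotically sharp whenever $k\to\infty$, however slowly $k$ grows compared
with $r$.

\section{Proof of Theorem~\ref{simplex}}

We encode sets by words as in the stepping-up method of Erd\H os and Hajnal
(see~\cite{EHR}), and apply the following theorem of Tenengolts~\cite{Ten}.
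\emph{For $q,d\ge2$, the words of length $d$ over an alphabet of size $q$ can be
partitioned into at most $qd$ classes so that no two distinct words in one class
have a common subsequence of length $d-1$.}

\begin{proof}[Proof of Theorem~\ref{simplex}]
The last inequality is Proposition~\ref{upper}. For the middle one, fix an
ordered $(d-1)$-set $G$ in a $d$-tournament. Give a vertex $x\notin G$ the sign
$+$ if $G+x$ has orientation $(G,x)$, and the sign $-$ otherwise. If $G+x+y$ is
a directed simplex, then $x$ and $y$ have opposite signs. Three vertices cannot
have pairwise opposite signs, so the directed simplices form an
$H^{d+1}_3$-free $(d+1)$-graph.

For the first inequality, let $q=\lceil2\log_2(d+1)\rceil$, let $\ell$ be large,
and order $V=\{0,1\}^\ell$ lexicographically. Let $\delta(x,y)$ be the first
coordinate in which $x$ and $y$ differ. For $x<y<z$,
\begin{equation}\label{delta}
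\delta(x,y)\ne\delta(y,z)
\qquad\text{and}\qquad
\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}
The \emph{word} of a set $\{v_1<v_2<\cdots\}$ is
$(\delta(v_1,v_2),\delta(v_2,v_3),\dots)$. The word of a random $(d+1)$-set has
a letter larger than $q$ with probability at most
$\binom{d+1}2 2^{-q}\le\frac12$. Hence one of the classes of Tenengolts contains
the words of a family $\mathcal A$ of $(d+1)$-sets of density at least
$1/(2qd)$.

Let $F=\{f_1<\dots<f_d\}$, and suppose that $F+x\in\mathcal A$ has word $w$. We
show that $F$ determines the rank of $x$ in $F+x$. By~\eqref{delta}, the word of
$F$ arises from $w$ by deleting a letter $w_i=\delta(x,f_i)$, where $x$ and
$f_i$ are consecutive in $F+x$. By the choice of $\mathcal A$, the word of $F$
determines $w$. It also determines $i$, because adjacent letters of $w$ are
distinct. Finally, $x$ has rank $i$ if $f_i$ has a $1$ in coordinate $w_i$, and
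rank $i+1$ otherwise.

Call this rank $\rho(F)$, and orient $F$ as $(-1)^{\rho(F)}(f_1,\dots,f_d)$.
Orient the $d$-sets contained in no member of $\mathcal A$ arbitrarily. Every
member of $\mathcal A$ is now a directed simplex, and letting $\ell\to\infty$
finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are Proposition~\ref{upper}. Both lower bounds come from one
construction, whose parameters we choose at the end. They are
\begin{itemize}
\item positive integers $s,t,M$, for which we put $K=(t+1)s$,
\item positive integers $q_b$ for $b\ge K-1$,
\item nonnegative integers $m_j$ for $j\ge s$, of which only finitely many are
nonzero.
\end{itemize}
For $H^r_3$ we will take $s=t=1$, so that $K=2$. With empty products equal to
$1$, define
\begin{equation}\label{Q}
a_j=\prod_{K-1\le b<j}q_b
\qquad\text{and}\qquad
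Q=M+\sum_{j>s}a_j\,(2m_{j-1}+t\,m_j).
\end{equation}
We will color many $r$-sets with $Q$ colors so that at most $K$ facets of any
$(r+1)$-set share a color.

Let $\F$ be the field with $2^\ell$ elements, where $\ell$ is large in terms of
all other parameters. Fix a linear order on $\F$ and a basis of $\F$ over
$\F_2$. Number the coordinates from $0$, and for $u\ne0$ let $\nu(u)$ be the
index of the first nonzero coordinate of $u$. Since $1+1+1\ne0$ in $\F_2$,
\begin{equation}\label{sumfree}
\nu(u)=\nu(v)=\nu(w)\quad\Longrightarrow\quad u+v+w\ne0 .
\end{equation}

The vertex set is $V=\{1,\dots,Mt\}\times\F$. We call $\{c\}\times\F$ the
\emph{cell} $c$, and say that it belongs to the \emph{block} $\lceil c/t\rceil$.
For $X\subseteq V$, let $X_c=\{u\in\F:(c,u)\in X\}$, and let $X_c(i)$ be the
$i$th smallest element of $X_c$.

The first ingredient of the coloring separates vertices within a cell. Fix
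nonzero multipliers $\lambda_b\in\F$ for $K-1\le b\le r$, and put
\[
\Delta_b(X)=\lambda_b\prod_{c:\,|X_c|>b}\bigl(X_c(b)+X_c(b+1)\bigr),
\qquad
\theta(X)=\sum_{b=K-1}^{r}a_b\min\{\nu(\Delta_b(X)),\,q_b-1\}.
\]
Each $\Delta_b(X)$ is nonzero, as $\F$ has characteristic $2$. Since
$a_{b+1}=a_bq_b$, the minima are the digits of the integer $\theta(X)$ in a
mixed radix system. In particular, $\theta(X)$ determines all of them, and the
digits with $b<j$ contribute between $0$ and $a_j-1$ in total.

The second ingredient separates different cells. Let $A_s(X)$ consist of all
cells of those blocks that contain a cell $c$ with $|X_c|\ge s$. For $j>s$, let
$A_j(X)=\{c:|X_c|\ge j\}$. The sets
$A_s(X)\supseteq A_{s+1}(X)\supseteq\cdots$ are the successive high parts. For
$j>s$, we record the position of each inside the previous one by
\[
I_j(X)=\bigl|\{(c',c):\ c'<c,\ c'\in A_{j-1}(X),\ c\in A_j(X)\}\bigr| .
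\]
With integers $z_j$ to be chosen below, define
\[
h(X)=\sum_c\lceil c/t\rceil\min\{|X_c|,s\}
+\sum_{j>s}\Bigl((-1)^{j-s}a_jI_j(X)+z_j|A_j(X)|\Bigr)+\theta(X).
\]
An $r$-set $E$ is \emph{good} if $|A_j(E)|\le m_j$ for all $j\ge s$, and
$\nu(\Delta_b(E))<q_b$ for all $K-1\le b\le r$. A good set $E$ receives the
color $h(E)\bmod Q$. Other sets are not colored.

Fix an $(r+1)$-set $S$. The \emph{load} of a vertex $x\in S$ in cell $c$ is
$|S_c|$. Call $x$ \emph{removable} if $S-x$ is good, and write
\[
D(x)=h(S)-h(S-x).
\]
The next three claims bound how many removable vertices can share a value of
$D$. We start with small loads.

\begin{claim}\label{light}
On removable vertices of load at most $s$, the function $D$ takes values in
$[1-ta_{s+1}m_{s+1},\,M]$, and takes each value at most $K$ times.
\end{claim}

\begin{proof}
Let $x$ be such a vertex, in cell $c$ and block $\beta$. Deleting $x$ lowers the
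first sum in $h$ by $\beta$. It changes no $A_j$ with $j>s$, and it does not
change $\theta$, because $s\le K-1$. It changes $A_s$ exactly when $|S_c|=s$ and
every other cell of the block contains fewer than $s$ vertices of $S$. Call $x$
\emph{critical} in this case.

If $x$ is not critical, then $D(x)=\beta$. A block contains at most $ts$
vertices of load at most $s$, so at most $ts$ noncritical vertices share a
value.

If $x$ is critical, then $A_s$ loses the $t$ cells of block $\beta$, none of
which is in $A_{s+1}$. Hence $D(x)=\beta-ta_{s+1}R$, where $R$ counts the cells
of $A_{s+1}(S)$ in blocks after $\beta$. This expression is strictly increasing
in $\beta$, and a block has at most $s$ critical vertices. So at most $s$
critical vertices share a value, and the total is at most $ts+s=K$. Finally,
$R\le|A_{s+1}(S-x)|\le m_{s+1}$ gives the stated range.
\end{proof}

For larger loads, the value of $D$ identifies the cell. This is where the
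alternating signs in $h$ are used.

\begin{claim}\label{heavy}
Let $j>s$. There is an interval $W_j$ of at most $2a_jm_{j-1}+a_{j+1}m_{j+1}$
integers, independent of $S$ and of the numbers $z_i$, such that
$D(x)\in z_j+W_j$ for every removable vertex $x$ of load $j$. Two such vertices
with the same value of $D$ lie in the same cell.
\end{claim}

\begin{proof}
Let $x$ be a removable vertex of load $j$ in cell $c$. Deleting $x$ removes $c$
from $A_j$ and changes no other $A_i$. Thus $I_j$ and $I_{j+1}$ decrease by
\[
L(c)=|\{c'\in A_{j-1}(S):c'<c\}|
\quad\text{and}\quad
R(c)=|\{c'\in A_{j+1}(S):c'>c\}|,
\]
respectively, and no other $I_i$ changes. Therefore
\begin{equation}\label{D}
D(x)=z_j+(-1)^{j-s}\bigl(a_jL(c)-a_{j+1}R(c)\bigr)+\theta(S)-\theta(S-x).
\end{equation}
For $b\ge j$, cell $c$ contributes to neither $\Delta_b(S)$ nor
$\Delta_b(S-x)$, so these are equal. Consequently, $\theta(S)$ and all values
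$\theta(S-x)$ with $x$ of load $j$ lie in one interval of $a_j$ integers.

Suppose that $x$ and $x'$ have load $j$ and lie in cells $c<c'$. As
$c\in A_{j-1}(S)$, we have $L(c')\ge L(c)+1$, and clearly $R(c')\le R(c)$. So
the bracket in~\eqref{D} differs by at least $a_j$ between $x$ and $x'$, while
the last term differs by at most $a_j-1$. Hence $D(x)\ne D(x')$.

For the range, recall that $S$ and the good set $S-x$ have the same $A_{j-1}$
and the same $A_{j+1}$. Thus $0\le L(c)\le m_{j-1}-1$ and
$0\le R(c)\le m_{j+1}$. If $m_{j-1}=0$, then there is no such $x$, and we take
$W_j=\emptyset$. Otherwise, \eqref{D} confines $D(x)-z_j$ to a fixed interval
of
\[
a_j(m_{j-1}-1)+a_{j+1}m_{j+1}+2a_j-1\le2a_jm_{j-1}+a_{j+1}m_{j+1}
\]
integers.
\end{proof}

We next look inside a single cell.

\begin{claim}\label{cell}
At most $K$ removable vertices of one cell have the same value of $D$.
\end{claim}

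\begin{proof}
Suppose that cell $c$ contains $K+1$ such vertices. Apart from $\theta$, all
terms of $h(X)$ depend only on the numbers of vertices of $X$ in the cells. So
the $K+1$ corresponding facets have the same value of $\theta$, and hence the
same digits. As these facets are good, they have the same value of
$\nu(\Delta_b)$ for every $b$.

Write $S_c=\{u_1<\dots<u_j\}$, and let $i^-<i<i^+$ be the three largest indices
of our $K+1$ vertices. Then $K\le i\le j-1\le r$, so $\Delta_{i-1}$ is defined,
and cell $c$ contributes a factor to it in each of the three facets. After
deleting $u_{i^-}$, $u_i$ or $u_{i^+}$, this factor is
\[
u_i+u_{i+1},\qquad u_{i-1}+u_{i+1},\qquad u_{i-1}+u_i,
\]
respectively. These three elements sum to zero. All other factors of
$\Delta_{i-1}$ are common to the three facets, so the three values of
$\Delta_{i-1}$ also sum to zero. This contradicts~\eqref{sumfree}.
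\end{proof}

We now assemble the coloring. Let $\eta$ be the probability that a uniformly
random $r$-set $E\subseteq V$ has $|A_j(E)|>m_j$ for some $j\ge s$, and put
\[
\gamma=1-\eta-\sum_{b\ge K-1}2^{-q_b}.
\]

\begin{claim}\label{density}
If $\lfloor(k-1)/K\rfloor\le Q$, then there is an $H^r_k$-free $r$-graph on $V$
of density at least $\lfloor(k-1)/K\rfloor\,\gamma/Q$.
\end{claim}

\begin{proof}
Choose the integers $z_j$ so that the interval of Claim~\ref{light} and the
nonempty intervals $z_j+W_j$ follow one another without gaps or overlaps.
By~\eqref{Q}, they cover at most $Q$ consecutive integers. Hence good facets
$S-x$ and $S-x'$ of the same color satisfy $D(x)=D(x')$, and the loads of $x$
and $x'$ are either both at most $s$ or equal. By
Claims~\ref{light}--\ref{cell}, at most $K$ facets of any $(r+1)$-set share a
color. So a union of $\lfloor(k-1)/K\rfloor$ color classes is $H^r_k$-free.

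This holds for all multipliers $\lambda_b$. Choose them uniformly at random from
$\F\setminus\{0\}$. For a fixed $r$-set $E$, the element $\Delta_b(E)$ is then
uniform on $\F\setminus\{0\}$, so $\nu(\Delta_b(E))\ge q_b$ has probability at
most $2^{-q_b}$. Thus for some choice of multipliers the good sets have density
at least $\gamma$. Take the $\lfloor(k-1)/K\rfloor$ largest color classes.
\end{proof}

It remains to choose the parameters. The estimates below do not depend on
$\ell$, so letting $\ell\to\infty$ turns them into bounds on $\pi(H^r_k)$. For a
uniformly random $r$-set $E$, every cell $c$ satisfies
\begin{equation}\label{moments}
\E\binom{|E_c|}{i}\le\binom ri(Mt)^{-i}\le\frac{\mu^i}{i!}
\qquad\text{for all $i\ge0$ and all }\mu\ge\frac r{Mt}.
\end{equation}

\begin{claim}\label{small}
For $3\le k\le r+1$, we have $\pi(H^r_k)\ge\lfloor(k-1)/2\rfloor/(90r)$.
\end{claim}

\begin{proof}
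Take $s=t=1$, $M=8r$ and $q_b=b+1$. Then $K=2$, $a_j=j!$ and
$\sum_{b\ge1}2^{-q_b}=\frac12$. Let
\[
m_1=r
\qquad\text{and}\qquad
m_j=\left\lfloor\frac{16r}{4^j\,j!}\right\rfloor\quad\text{for }j\ge2.
\]
We always have $|A_1(E)|\le m_1$. For $j\ge2$, inequality~\eqref{moments} gives
$\E|A_j(E)|\le8r/(8^jj!)$. By Markov's inequality, $|A_j(E)|>m_j$ has
probability at most $2^{-j-1}$. Hence $\eta\le\frac14$ and $\gamma\ge\frac14$.
Moreover,
\[
Q=12r+\sum_{j\ge2}(2j+3)\,j!\,m_j
\le12r+16r\sum_{j\ge2}\frac{2j+3}{4^j}
=12r+16r\cdot\frac{23}{36}=\frac{200r}9 .
\]
So $\gamma/Q\ge9/(800r)>1/(90r)$. Since $Q\ge12r\ge k$, Claim~\ref{density}
applies.
\end{proof}

For large $k$, we make the first split so uneven that all later steps together
use a negligible proportion of the colors.

\begin{claim}\label{large}
For $3\le k\le r+1$, we have $\pi(H^r_k)\ge(1-O(k^{-1/5}))\,k/r$, with an
absolute implied constant.
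\end{claim}

\begin{proof}
We may assume that $k$ is large. Take
\[
t=\lfloor k^{1/5}\rfloor,\qquad s=t^3,\qquad \mu=\frac s{1+1/t},\qquad
M=\left\lceil\frac r{\mu t}\right\rceil,\qquad q_b=\lceil2\log_2b\rceil .
\]
Then $K=t^4+t^3$. As $r\ge k-1\ge t^5-1$, we have
$r/K\le M\le(1+O(1/t))\,r/K$.

By~\eqref{moments}, $\E\,y^{|E_c|}\le e^{\mu(y-1)}$ for all $y\ge1$. Taking
$y=j/\mu$, we see that for $j\ge s$ the event $|E_c|\ge j$ has probability at
most
\[
p_j=e^{-\mu}(e\mu/j)^j .
\]
The sequence $p_j$ is decreasing for $j\ge s$, and
$p_s\le e^{-\mu/(3t^2)}\le e^{-t/4}$. There are $Mt$ cells, and each is
responsible for at most $t$ members of $A_j(E)$. So $\E|A_j(E)|\le Mt^2p_j$ for
all $j\ge s$. Let $m_j=\lfloor j^2Mt^2p_j\rfloor$. Markov's inequality gives
\[
\gamma\ge1-\sum_{j\ge s}j^{-2}-\sum_{b\ge K-1}b^{-2}=1-O(t^{-3}).
\]
Next, \eqref{Q} gives
\[
Q-M\le(t+2)\sum_{j\ge s}a_{j+1}m_j\le3Mt^3\sum_{j\ge s}j^2a_{j+1}p_j .
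\]
For $j\le K-2$ we have $a_{j+1}=1$, so these terms of the last sum contribute at
most $K^3e^{-t/4}$. For $j\ge K-1\ge t^4$ we have $\mu\le j^{3/4}$, and hence,
as $t$ is large,
\[
j^2a_{j+1}p_j\le j^2\bigl(3e\,j^{-1/4}\log_2j\bigr)^j\le2^{-j}.
\]
Therefore $Q=(1+O(1/t))\,r/K$. Since $Q\ge r/K\ge(k-1)/K$,
Claim~\ref{density} yields
\[
\pi(H^r_k)\ge(1-O(1/t))\left\lfloor\frac{k-1}K\right\rfloor\frac Kr
=(1-O(1/t))\,\frac kr .\qedhere
\]
\end{proof}

Claims~\ref{small} and~\ref{large} are the two lower bounds of the theorem.
\end{proof}

\section{Discussion}

We close with some comments on the ingredients and on what remains open.
Selecting $r$-sets by a sum of vertex labels is a familiar device in Tur\'an
problems, used for example by Frankl and R\"odl~\cite{FR} and by
Sidorenko~\cite{Sid}. The first sum in $h$ is of this kind. The numbers $I_j$
are modeled on the Varshamov--Tenengolts checksum, and the monotonicity in
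Claim~\ref{heavy} is the mechanism by which Levenshtein~\cite{Lev} located a
deleted symbol. Multiplying a sum-free set by a random field element, as we do
with the level sets of $\nu$, goes back to Erd\H os~\cite{Erd}.

The product in $\Delta_b$ is what saves the logarithm. A typical $r$-set has
linearly many cells with exactly two vertices, and we need to color such pairs
without creating a monochromatic triangle. By Ramsey's theorem, a bounded number
of colors must leave a positive proportion of pairs uncolored. If the cells were
colored separately, almost every $r$-set would contain an uncolored pair. Taking
the product first preserves the three-term relation in every cell, and replaces
linearly many possible failures by a single one.

We have not optimized the constant $1/90$, and we do not determine the best
constant for any fixed $k$.

\begin{problem}
Does $r\,\pi(H^r_3)$ converge as $r\to\infty$, and if so, is the limit equal
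to $1$?
\end{problem}

The $r$-graphs of Theorem~\ref{main} do not come with compatible orientations of
their edges, so the logarithmic gap in Theorem~\ref{simplex} remains.

\begin{problem}
Is $c_d=\Theta(1/d)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BLPP} D.~Burke, B.~Lidick\'y, F.~Pfender and M.~Phillips.
Inducibility of 4-vertex tournaments. arXiv:2103.07047, 2021.

\bibitem{dC} D.~de~Caen. Extension of a theorem of Moon and Moser on complete
subgraphs. \emph{Ars Combin.}, 16:5--10, 1983.

\bibitem{Cle} F.~C.~Clemen. Applications of sparse hypergraph colorings.
arXiv preprint, 2024.

\bibitem{Erd} P.~Erd\H os. Extremal problems in number theory.
\emph{Proc. Sympos. Pure Math.}, 8:181--189, 1965.

\bibitem{EHR} P.~Erd\H os, A.~Hajnal and R.~Rado. Partition relations for
cardinal numbers. \emph{Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.

\bibitem{FF} P.~Frankl and Z.~F\"uredi. An exact result for 3-graphs.
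\emph{Discrete Math.}, 50:323--328, 1984.

\bibitem{FR} P.~Frankl and V.~R\"odl. Lower bounds for Tur\'an's problem.
\emph{Graphs Combin.}, 1:213--216, 1985.

\bibitem{GS} K.~Gunderson and J.~Semeraro. Tournaments, 4-uniform hypergraphs,
and an exact extremal result. \emph{J. Combin. Theory Ser. B}, 126:114--136,
2017.

\bibitem{LT} I.~Leader and T.~S.~Tan. Directed simplices in higher order
tournaments. \emph{Mathematika}, 56:173--181, 2010.

\bibitem{Lev} V.~I.~Levenshtein. Binary codes capable of correcting deletions,
insertions, and reversals. \emph{Soviet Physics Dokl.}, 10:707--710, 1966.

\bibitem{Pik} O.~Pikhurko. Constructions of Tur\'an systems that are tight up to
a multiplicative constant. \emph{Adv. Math.}, 464, 2025.

\bibitem{Sid} A.~Sidorenko. Tur\'an numbers of $r$-graphs on $r+1$ vertices.
\emph{J. Combin. Theory Ser. B}, 169:150--160, 2024.

\bibitem{Ten} G.~Tenengolts. Nonbinary codes, correcting single deletion or
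insertion. \emph{IEEE Trans. Inform. Theory}, 30:766--769, 1984.

\end{thebibliography}

\end{document}
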